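\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dkl}{D_{KL}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Cohen-Lenstra distribution at all primes up to $\exp(n^c)$ for sparse matrices with determinantal biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choose $n$ of the vectors $e_a+e_b+e_c\in\ZZ^n$ with probability proportional to the square of their determinant, and let $A_n$ be the matrix they form. M\'esz\'aros showed that for each fixed prime $p\ge5$, the $p$-Sylow subgroup of the cokernel of $A_n$ has a Cohen-Lenstra limit.

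We prove that for some $c>0$, the Sylow subgroups at all the primes $5\le p\le\exp(n^c)$ are jointly Cohen-Lenstra distributed, up to a vanishing error in total variation. In particular, $\det A_n$ has a prime factor of stretched exponential size with high probability.

In place of moments we use entropy. We show that random submatrices of the inverse are nearly uniform, even after conditioning on an event of stretched exponentially small probability.
\end{abstract}

\section{Introduction}

Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$, and let $B_n$ be the $n^3\times n$ matrix with one row $e_a+e_b+e_c$ for each $(a,b,c)\in[n]^3$. Choose a set $X_n$ of $n$ rows of $B_n$ with probability proportional to the square of their determinant, and write $A_n$ for the square matrix formed by these rows. The quotient $\cok(A_n)$ of $\ZZ^n$ by their span is an abelian group of order $|\det A_n|\le3^n$. We denote its $p$-Sylow subgroup by $\Gamma_{n,p}$.

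Let $G_p$, for $p$ prime, be independent random abelian $p$-groups with the Cohen-Lenstra distribution \cite{CL}, that is, $\PP(G_p\simeq G)=|\Aut(G)|^{-1}\prod_{j\ge1}(1-p^{-j})$.

\begin{theorem}\label{thm1}
There is a constant $c>0$ such that
\[\lim_{n\to\infty}\dtv\Bigg(\bigoplus_{5\le p\le\exp(n^c)}\Gamma_{n,p},\ \bigoplus_{5\le p\le\exp(n^c)}G_p\Bigg)=0.\]
\end{theorem}

The model is due to M\'esz\'aros \cite{Mes}, who proved the same statement for any fixed finite set of primes $p\ge5$. We use his theorem for the bounded primes. The prime $3$ always divides $\det A_n$, and the prime $2$ is exceptional too, as Lee and Yu showed \cite{LY}. They also extended the result of \cite{Mes} to other row weights.

For matrices with independent entries, fixed primes were treated in \cite{FW,Wood} and large primes in \cite{Maples,NW,NW2}. The arguments for large primes use that a single row has many random entries. For matrices with boundedly many nonzero entries per row \cite{Mes,LY,MesReg,NWreg,Jung}, the Cohen-Lenstra laws that we know of concern a fixed finite set of primes, and they are proved by counting kernel vectors. This count is governed by the empirical distribution of the coordinates. Once $p$ is much larger than $n^3$, a typical vector in $\FF_p^n$ is orthogonal to no row of $B_n$ at all, so a different method is needed.

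Theorem~\ref{thm1} gives information on the determinant which is invisible at fixed primes.

\begin{corollary}\label{cor}
With high probability, $\det A_n$ has a prime factor larger than $\exp(n^{c/2})$. The number of its distinct prime factors up to $\exp(n^c)$ is asymptotically normal, with mean and variance asymptotic to $c\log n$. For any given set of at most $\exp(n^c)$ integers, the probability that $|\det A_n|$ belongs to it tends to $0$.
\end{corollary}

We obtain Theorem~\ref{thm1} by sieving, from the following estimate. Let $\lambda(a,d)$ be the limit, as $s\to\infty$, of the probability that a uniform $s\times s$ matrix over $\ZZ/d$ has determinant $a$.

\begin{theorem}\label{thm2}
There are $c>0$ and events $\mathcal G_n$ with $\PP(\mathcal G_n)\to1$ for which the following holds. Fix an integer $q_0$ coprime to $6$ and a finite abelian group $G$, and let $\mathcal E_n$ be the event that $\cok(A_n)\otimes\ZZ/q_0\simeq G$. Then
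\[\PP\big(\mathcal G_n\cap\mathcal E_n\cap\{\det A_n\equiv a \bmod d\}\big)=\lambda(a,d)\big(\PP(\mathcal E_n)+O(n^{-9c})\big),\]
uniformly over all $a$ and all $d\le\exp(n^{2c})$ which are coprime to $q_0$ and have no prime factor below~$10^6$.
\end{theorem}

The error is relative to the main term, and $\mathcal G_n$ does not depend on $d$. Both features are needed for the sieve.

\subsection{A motivation: The large torsion of hypertrees}

The matrix $A_n$ was introduced as a model for the boundary matrix of a determinantal two dimensional hypertree \cite{Kalai,KN}. Kahle and Newman \cite{KN} conjectured that the Sylow subgroups of the first homology of this complex are Cohen-Lenstra distributed. This fails at $p=2$ \cite{Mes2}, and it was recently proved for each fixed odd prime by Jung \cite{Jung}. The order of the homology group is exponential in the number of faces \cite{MesGrowth}, while the part belonging to finitely many odd primes stays bounded in probability. So it is natural to ask how far the Cohen-Lenstra prediction extends into the rest of the group. If it extends to all primes, then $\det A_n$ should have about $\log n$ prime factors, and Theorem~\ref{thm1} accounts for a positive proportion of them.

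We do not reach the primes between $\exp(n^c)$ and $3^n$, and our constant $c$ is small. We also do not treat hypertrees themselves, because our proof permutes entries between rows.

\subsection{Outline of the proof}

We pass to the core $M$ of $A_n$ and make it invertible modulo $q$ by adding a matrix of small rank. Let $R$ be the inverse. We condition on an arbitrary event of stretched exponentially small probability, and study a random submatrix of $R$ in three steps.
\begin{itemize}
\item Step 1: The submatrix has large entropy modulo each prime. We remove a long path from the graph of $M$ and put it back one vertex at a time. The entropy grows at each step as long as it is small. See Lemma~\ref{lem:entropy}.
\item Step 2: The submatrix is nearly uniform modulo $q$. Here we compare $M$ with a rewired copy of itself. See Lemma~\ref{lem:uniform}.
\item Step 3: If the submatrix is uniform, then resampling a few rows equidistributes the determinant, whatever the determinantal weights of the outcomes are. See Lemma~\ref{lem:perfect}.
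\end{itemize}
We borrow several ideas. Conditioning on a few random coordinates to make the others nearly independent is the pinning method of \cite{Montanari,RT}, which was applied to ranks of sparse matrices in \cite{CEGHR}. Lemma~\ref{lem:pin} is a finite form of the Aldous-Hoover theorem \cite{Aldous}. The entropy estimates for sums follow the spirit of \cite{Tao,GMT}, the rank estimates use exposure arguments in the style of \cite{Odlyzko}, and the first moment bounds start from the Cauchy-Binet formula as in \cite{Mes}.

\section{Preliminaries}

\subsection{Conventions}

Throughout, $n$ is large and $\ell=n^{3c}$. The modulus $q\le e^\ell$ is coprime to $6$, and $p$ is a prime factor of $q$. The letter $C$ stands for constants which do not depend on $c$.

A \emph{parameter} is a fixed positive power of $\ell$, up to a constant factor and rounding. We write $b\gg a$ if $b$ is a sufficiently high power of $a\ell$. We use finitely many parameters, whose exponents do not depend on $c$. We choose $c$ last, so that all of them are below $n^{\gamma/100}$, where $\gamma$ is the constant of Lemma~\ref{lem:good}. An event is \emph{negligible} if its probability is at most $n^{-\gamma/4}$. All our entropies are bounded by parameters, so negligible events can be ignored in entropy estimates. In particular, we need not distinguish between sampling with and without replacement.

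\subsection{Entropy}

We write $H$ for entropy and $I$ for mutual information. If $f=d\nu/d\mu$, then $\dkl(\nu||\mu)=\int(f\log f-f+1)d\mu$, so
\begin{equation}\label{eq:tail}
\int_{f\ge e^2}\log f\,d\nu\le2\dkl(\nu||\mu).
\end{equation}

\begin{lemma}\label{lem:dom}
Assume that the law of $(X,Y,Z)$ is at most $C_*\ge1$ times the law of $(X',Y',Z')$ plus a measure of mass $\eps$, and that $X$ takes at most $e^h$ values given $Z$. Then
\[H(X|Z)\le C_*H(X'|Z')+\eps h+1,\qquad I(X;Y|Z)\le2C_*I(X';Y'|Z')+\log C_*+\eps h+4.\]
\end{lemma}
\begin{proof}
Let $\nu$ be the law of $(X',Y',Z')$. Split the law of $(X,Y,Z)$ into a part $\mu\le C_*\nu$ and a part of mass at most $\eps$. Conditioning on the part costs at most $\log2$, and the second part contributes at most $\eps h$. The first part contributes at most $-\sum\mu\log\nu(x|z)$ to the entropy. To the mutual information it contributes at most
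\[\sum\mu\log\frac{\mu}{\nu}+\sum\mu\log\frac{\nu(z)}{\mu(z)}+\sum\mu\log\frac{\nu(x,y|z)}{\nu(x|z)\nu(y|z)}.\]
The first sum is at most $\log C_*$, the second is at most $1$, and \eqref{eq:tail} bounds the third by $2+2C_*I(X';Y'|Z')$.
\end{proof}

By \cite[Proposition 1.3]{GMT}, if $Y,Y'$ are independent copies of a random element of a finite abelian group and $\eps=H(Y-Y')-H(Y)$ is below an absolute constant, then the uniform distribution $U$ on some subgroup satisfies $H(Y+U)-\frac12H(Y)-\frac12H(U)\le12\eps$. Then $H(Y)\ge H(U)-24\eps$, and $Y$ has entropy at most $24\eps$ modulo the subgroup. This gives the next lemma.

\begin{lemma}\label{lem:GMT}
Let $Y$ take values in $\ZZ/q$, and assume that $\eps=H(Y-Y')-H(Y)$ is sufficiently small. Then $H(Y)\ge\log q-24\eps$, or for some $p\mid q$ the law of $Y$ modulo $p$ has an atom of mass at least $1-24\eps$.
\end{lemma}

\subsection{The core}

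Order the rows of $A_n$ at random. Each row has three \emph{slots}, and each slot points to a column. The slots are the edges of a bipartite multigraph on the rows and columns. For a set $S$ of columns, $u(S)$ is the number of rows with exactly one slot in $S$. For a set $U$ of rows, $u(U)$ is the number of columns which receive exactly one slot from $U$. The support of a right or left kernel vector, over any field, has $u=0$.

As long as there is a column of degree one, delete it together with its row. What remains is the \emph{core} $M$, an $N\times N$ matrix with all column degrees at least $2$. We have $\cok(M)\simeq\cok(A_n)$ and $\det M=\pm\det A_n$. Given the deleted rows and columns, the law of $M$ is proportional to $(\det M)^2$ on all assignments of the $3N$ slots with column degrees at least $2$.

The \emph{frame} consists of the deleted rows and columns and the column degrees of $M$. Given the frame, $M$ is described by a bijection between the slots and $3N$ half-edges attached to the columns, and the law of this bijection is again proportional to $(\det M)^2$. To \emph{cut} a slot means to remove its contribution from the matrix.

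\section{Formulas for fixed $n$}

\begin{lemma}\label{lem:first}\
\begin{enumerate}
\item[(a)] For a symmetric function $w\ge0$ on $[n]^3$,
\[\EE\prod_{x\in X_n}w(x)\le\prod_{j=1}^n\frac{1}{n^2}\Big(\sum_{a,b}w(j,a,b)+2\sum_aw(j,j,a)\Big).\]
\item[(b)] For $K\subset[n]^3$ and $S\subset[n]$, the probability that $K\subset X_n$ and no other row of $A_n$ meets $S$ is at most
\[(3n^2)^{-|K|}\Big(1-\frac{|S|}n\Big)^{2(n-|K|)}\sum_{J\supset S,\ |J|=|K|}\det(B_n[K,J])^2.\]
In particular, $\PP(K\subset X_n)\le(3/n^2)^{|K|}$.
\item[(c)] Let $\mathcal R\subset[n]^3$ contain at most $\zeta n^2$ triples with any one coordinate prescribed. Given any set of rows of $A_n$, a further row lies in $\mathcal R$ with probability at most $3\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $B_n^TB_n$ has the eigenvalue $9n^2$ once and $3n^2$ otherwise. By the Cauchy-Binet formula, the expectation in (a) is $\det(B_n^T\operatorname{diag}(w)B_n)/\det(B_n^TB_n)$. Now apply Hadamard's inequality.

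In (b) we may assume that the matrix $B_K$ formed by $K$ has full rank. Let $P$ be the projection onto the coordinates outside $S$. The rows avoiding $S$ have Gram matrix $F=3(n-|S|)^2(P+2vv^T)$, where $v$ is a unit vector with $Pv=v$. The probability times $\det(B_n^TB_n)$ is at most the coefficient of $z^{|K|}$ in $\det(zB_K^TB_K+F)$, which is $\det(B_KB_K^T)$ times the determinant of the form $F$ on $\ker B_K$. Dropping $2vv^T$ changes this by a factor of at most $3$. With $P$ in place of $F$, the coefficient is the sum over $J$ in the statement.

In (c), the probability of $(a,b,c)$ is proportional to $\Psi(e_a+e_b+e_c)$ for a positive semidefinite form $\Psi$. These values add up to at least $3n^2\Tr\Psi$, and each is at most $3(\Psi(e_a)+\Psi(e_b)+\Psi(e_c))$.
\end{proof}

The next lemma shows that the determinantal weight cannot favour particular wirings too much.

\begin{lemma}\label{lem:wire}
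Fix a frame in which $N$ is of order $n$.
\begin{enumerate}
\item[(a)] Given all but $T$ edges, each of the $T!$ wirings has probability at most $4^T/T!$.
\item[(b)] Given at most $N/2$ edges, a given free slot is joined to a given free half-edge with probability at most $C/N$.
\item[(c)] Let $\QQ$ be obtained by conditioning on an event $\mathcal A$ of probability $e^{-O(\ell)}$, and let $T_0\ge\ell^2$ be a parameter. There is $T\in[T_0,2T_0]$ with the following property. Choose $M$ from $\QQ$, a uniform set of $T$ slots, and a uniform element $e$ of this set. Let $\xi$ consist of the set and all the edges outside it. Except with probability $O(\ell/T)$, the edge of $M$ at $e$ has $\QQ(\,\cdot\,|\xi)$-probability at most $C/T$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Cauchy-Binet formula, $\det M$ is a linear combination of $N\times N$ minors of the permutation matrix of the bijection. If only $T$ edges are free, it becomes a linear combination $f$ of minors of a permutation matrix of size $T$. The span of these minors is translation invariant and has dimension at most $4^T$. So $f^2$ is at most $4^T$ times its mean, which gives (a).

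Let $V_T$ be the standard $(T-1)$-dimensional representation of $S_T$. Its exterior powers are irreducible and distinct \cite[Proposition 3.12]{FH}. A minor of size $j$ is a matrix coefficient of $\Lambda^jV_T\oplus\Lambda^{j-1}V_T$. So $f=\sum f_j$, where $f_j$ is a matrix coefficient of $\Lambda^jV_T$. The restriction of $\Lambda^jV_T$ to $S_{T-1}$ is $\Lambda^jV_{T-1}\oplus\Lambda^{j-1}V_{T-1}$. If $T/10\le j\le T/2$, each summand has at least a tenth of the dimension. By Schur orthogonality, prescribing one edge then multiplies the mean of $f_j^2$ by at most $10$, and it leaves $f_j$ and $f_{j'}$ orthogonal when $|j-j'|\ge2$. Thus,
\begin{equation}\label{eq:hook}
\text{if }\sum_{j\notin[T/10,T/2]}\|f_j\|^2\le\frac{\|f\|^2}{T},\text{ then each edge has probability at most }\frac CT.
\end{equation}
In (b) only indices with $N/2-1\le j\le N$ occur, and $5N/2\le T\le3N$, so \eqref{eq:hook} applies.

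Now take a uniform set of $T$ slots. Averaged over the set, the projection onto the $\Lambda^jV_T$-component for its symmetric group is central in the group algebra of $S_{3N}$. So on $\Lambda^kV_{3N}$ it acts as the relative dimension of this component, which is $\binom{T-1}{j}\binom{3N-T}{k-j}/\binom{3N-1}{k}$. Only $k=N-1$ and $k=N$ occur, and these hypergeometric laws have mean about $T/3$. Hence the assumption of \eqref{eq:hook} fails for $\xi$ with probability $e^{-\Omega(T)}$, under $\PP$ and therefore also under $\QQ$.

Finally, free the slots one at a time in a random order, and let $g_T=\PP(\mathcal A|\xi_T)$. The sequence $\EE_\QQ\log g_T$ decreases and stays in $[-O(\ell),0]$. So $\EE_\QQ\log(g_{T-1}/g_T)=O(\ell/T)$ for some $T\in[T_0,2T_0]$. The quotient $g_{T-1}/g_T$ is the ratio of the conditional probabilities of the last freed edge under $\QQ$ and $\PP$. By \eqref{eq:tail}, it exceeds $e^2$ with probability $O(\ell/T)$.
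\end{proof}

\section{The structure of the core}

\subsection{Good matrices}

Call a matrix a \emph{$\kappa$-expander} if it has the following two properties.
\begin{itemize}
\item[(E1)] Every set $S$ of columns with at most $n/\kappa$ slots satisfies $|S|\le\kappa(u(S)+1)\log n$, and supports no nonzero kernel vector modulo an odd prime.
\item[(E2)] Every set $U$ of at most $n/\kappa$ rows satisfies $u(U)\ge|U|/\kappa$.
\end{itemize}

Let $L=\lfloor5\gamma\log n\rfloor$. A slot is \emph{thick} if every non-backtracking path through $L$ columns, starting at the column of this slot, contains at least $\sqrt{\log n}$ columns of degree at least $3$. By the \emph{walk} we mean the non-backtracking random walk which starts along a uniform slot, from its column to its row. Every edge of the walk is a uniform slot, and so is the third slot of each of its rows. We say that $M$ is \emph{$\kappa$-good} if the following hold.
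\begin{itemize}
\item[(G1)] We have $N\ge n/\kappa$, and all degrees are at most $\Delta=\kappa\log n/\log\log n$.
\item[(G2)] $M$ is a $\kappa$-expander.
\item[(G3)] With probability at least $1-\kappa n^{-\gamma}$, the $10L$-neighbourhood of the walk through $n^\gamma$ rows is a tree with at most $n^{1/3}$ vertices, and all the slots of these rows are thick.
\item[(G4)] Let $p\le\exp(n^{1/10})$ be a prime, and let $n^{-1/100}\le\eta\le1/2$. Assume that a subspace $V\le\FF_p^N$ is annihilated by all but $\sqrt n/\kappa$ rows and vanishes on $\eta n$ columns. Then $V$ has a subspace of codimension at most $\eta^{-C_0}$ which is supported on $n^{2/3}$ columns.
\end{itemize}

\begin{lemma}\label{lem:good}
There are constants $\gamma,\kappa_0,C_0$ such that $M$ is $\kappa_0$-good with probability $1-O(n^{-\gamma})$.
\end{lemma}
\begin{proof}
\emph{Degrees and (E2).} By Lemma~\ref{lem:first}(b), some column meets $t$ rows with probability at most $n9^t/t!$. This gives the degree bound. Also, the expected number of sets of $t$ rows which meet at most $1.7t$ columns is at most $(Ct/n)^{0.3t}$. So for a constant $\eps_1>0$, we may assume that
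\begin{equation}\label{eq:sparse}
\text{any $t\le\eps_1n$ rows meet more than $1.7t$ columns.}
\end{equation}
At least $0.4t$ of these columns receive exactly one of the $3t$ slots.

\emph{Property (E1).} Let $S$ be a set of $s=\sigma n\le n/100$ columns of $A_n$. In Lemma~\ref{lem:first}(a), give weight $z=\sigma/10$ to the rows with exactly one slot in $S$, and weight $1$ to the others. The factors are at most $2.1\sigma+2/n$ for $j\in S$, and at most $1-2\sigma(1-\sigma)(1-z)+2/n$ for $j\notin S$. So the expected number of sets of size $s$ with $u(S)\le u$ is at most $C(10/\sigma)^ue^{-s/5}$. Hence we may assume that
\begin{equation}\label{eq:stop}
|S|\le10u(S)\log(10n/|S|)+20\log n\qquad\text{whenever }|S|\le n/100.
\end{equation}
For $s\le20\log n$, use instead the weights $1,0,\sqrt n,n$ for the rows with $0,1,2,3$ slots in $S$. The expected product of the weights, summed over all $S$ of size $s$, is at most $Cn^{s/2}e^{-s/5}$. Since $A_n$ is nonsingular, at least $s$ rows meet $S$. So with probability $1-O(n^{-1/2})$, every such $S$ with $u(S)=0$ meets exactly $s$ rows, each in two slots. These rows form the incidence matrix of a graph. Its determinant is nonzero, so it is a power of $2$ up to sign.

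Call a deleted column $j$ a \emph{child} of the columns in the other two slots of the row deleted with~$j$. Let $\bar S$ consist of $S$ and all its descendants. For a deleted column $j$ we have $u(\overline{\{j\}})\le1$. By induction along the deletion order, \eqref{eq:stop} and the degree bound give $|\overline{\{j\}}|\le40\log n$. So a core column has at most $\log^3n$ descendants.

For a set $S$ of core columns, $u(\bar S)$ in $A_n$ equals $u(S)$ in $M$. Assume that $S$ has at most $n/\kappa_0$ slots in $M$, and add its elements one at a time. If $\kappa_0$ is large, then by \eqref{eq:stop} the size of the closure never lies in $[n/200,n/100]$. So $|\bar S|\le n/200$. A kernel vector of $M$ supported on $S$ extends to one of $A_n$ supported on $\bar S$, so (E1) follows. The closure of the whole core is $[n]$, so $N$ is of order $n$.

\emph{Property (G3).} By Lemma~\ref{lem:first}(b), the expected number of paths through $t$ columns is at most $nC^t$. So if $\gamma$ is small, the $10L$-neighbourhood of the walk has at most $n^{1/10}$ vertices, except with probability $O(n^{-1/20})$. Explore it edge by edge. By Lemma~\ref{lem:wire}(b), the exploration closes a cycle within this many vertices with probability $O(n^{-3/4})$.

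Next we count the paths with $L$ columns and $L+1$ rows in the core, in which $t\le\sqrt{\log n}$ columns at given positions have degree at least $3$. Let $S$ be the closure of the other $L-t$ columns. Let $K$ consist of the rows of the path and the rows deleted with the descendants. No other row meets $S$, so we can apply Lemma~\ref{lem:first}(b). In each minor, we expand along the descendants, which form a unitriangular block, and then eliminate the columns of degree $2$. This leaves $t+1$ rows of norm at most $3L+3$. So the sum of the squared minors is $n^{o(1)}$, and the probability is at most $(3n^2)^{-|K|}e^{-2|S|}n^{o(1)}$.

The path can be chosen in at most $n^L(6n)^{L-1}(3n^2)^2$ ways. A child and its row can be chosen in at most $6n^2$ ways. So the sum over the trees of descendants gives a factor at most $w$ for each column of degree $2$, where $w\le1/4$ is the least solution of $w=e^{2w-2}$. The expected number of such paths is therefore at most $n^{1+o(1)}2^L4^{-L}$. Altogether, the walk violates the conditions in (G3) with probability $O(n^{-2\gamma})$, and Markov's inequality gives (G3).

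\emph{Property (G4).} We first show that for a constant $\eps_2>0$, with high probability:
\begin{equation}\label{eq:over}
\text{if $|F|\le0.99n$ and $u(F^c)\le\sqrt n$, then at most $(1-\eps_2)|F|$ rows of $A_n$ lie inside $F$.}
\end{equation}
For $|F|\le\eps_1n$ this follows from \eqref{eq:sparse}. Otherwise let $|F|=\phi n$ and $\sigma=1-\phi$. In Lemma~\ref{lem:first}(a), give weight $z$ to the rows inside $F$, weight $1/n$ to the rows with exactly one slot outside $F$, and weight $1$ to the others. The expected number of counterexamples is at most $e^{n\psi+o(n)}$, where
\[\psi=-\phi\log\phi-\sigma\log\sigma+\phi\log(\phi^2+\sigma^2/z)+\sigma\log(1-\phi^2)+\eps_2\phi\log z.\]
For large $z$ and then small $\eps_2$, this is uniformly close to $\phi\log\phi+\sigma\log(1+\phi)<0$. This proves \eqref{eq:over}, with an exponentially small failure probability for the large sets.

Extend the vectors of $V$ to all $n$ columns by using the deleted rows, and view each column as a linear functional on $V$. Let $\zeta=\eta^{C_0}$. If more than $\zeta n$ columns give the same nonzero functional, pass to its kernel. After at most $1/\zeta$ steps this is no longer possible. Let $F$ be the set of columns where the resulting space vanishes. Then $u(F^c)\le\sqrt n$. If $|F^c|\le n/100$, we are done by \eqref{eq:stop}.

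Otherwise, by \eqref{eq:over}, at least $|F^c|+\eps_2|F|$ rows meet $F^c$. So among the rows which annihilate $V$, we can find $t=\lceil\eps_2|F|/2\rceil$ that meet $F^c$ and whose restrictions to $F^c$ are in the span of the remaining ones. The remaining ones determine a space of solutions supported on $F^c$, in which again no nonzero functional is shared by more than $\zeta n$ columns. Each of the $t$ rows meets $F^c$ and annihilates this space. By Lemma~\ref{lem:first}(c), this has probability at most $(6\zeta)^t$. There are at most $\binom{n}{|F|}\binom ntn^{\sqrt n}\exp(n^{1/10})$ choices for $F$, the $t$ rows, the exceptional rows and $p$. Since $\zeta\le(|F|/n)^{C_0}$ and $|F|\ge n^{0.99}$, the union bound is at most $e^{-|F|}$ if $C_0$ is large.
\end{proof}

From now on, \emph{good} means $10\kappa_0$-good, and $\mathcal G_n$ is the event that $M$ is good.

\subsection{Clean modifications}

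Let $B$ be obtained from $M$ by at most $n^{1/3}$ operations, each of which cuts or moves a slot, or deletes a row or a column. A remaining column is \emph{touched} if it lost or gained a slot. A remaining row is \emph{touched} if one of its slots was moved or lost. A \emph{branch} at a column consists of the vertices reached by non-backtracking paths of length at most $2L$ that start along a given unchanged edge. We call $B$ \emph{clean} if the following hold.
\begin{itemize}
\item Each touched column lost or gained exactly one slot, is the column of a thick slot of $M$, and has a branch which is a tree without touched or deleted vertices. These branches are disjoint.
\item Each touched row has at least two slots, and its $L$-neighbourhood in $B$ is a tree with at most three touched rows.
\end{itemize}
Let $M$ be good. Delete an initial segment of the walk, and cut, or delete the rows of, a parameter number of uniform slots. By (G3), the result is clean outside a negligible event.

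\begin{lemma}\label{lem:clean}
A clean modification $B$ of a $\kappa$-good matrix is a $10\kappa$-expander.
\end{lemma}
\begin{proof}
Let $S$ be as in (E1). Let $u$ be the value of $u(S)$ in $B$, and assume that $S$ contains $j$ touched columns. In $M$ we have $u(S)\le u+j$. In at least $j-u$ of the $j$ branches, no row has exactly one slot in $S$. By thickness, each of these branches contains at least $2^{\sqrt{\log n}-2}\ge\log^2n$ columns of $S$. So $(j-u)\log^2n\le\kappa(u+j+1)\log n$, which forces $j\le2u$. This gives the bound on $|S|$. If $u=0$, then $j=0$, so a kernel vector of $B$ supported on $S$ is a kernel vector of $M$.

For (E2), we may assume that $U$ is connected and contains a touched row. If $|U|\le L/4$, then $U$ spans a tree with at least $\max(2,|U|-1)$ leaves, all of them columns. Otherwise $U$ has $O(|U|/L)$ touched rows, and each of them changes $u(U)$ by $O(1)$.
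\end{proof}

Let $r=2\ell^{C_0+1}$.

\begin{lemma}\label{lem:rank}\
\begin{enumerate}
\item[(a)] Let $B$ be a clean modification of a good $M$, let $1/\eta$ be a parameter, and let $V$ be a subspace of the kernel of $B$ modulo $p$ with $\dim V>\eta^{-C_0}$. Then $V$ vanishes on the column of a uniform slot with probability at most $\eta\log n$.
\item[(b)] Let $B$ be a square matrix obtained from $M$ by deleting an initial segment of the walk and cutting a parameter number of uniform slots, or let $B=M$. Let $m\ge r/2$ be a parameter. Given the frame, the probability that $M$ is good, $B$ is clean and $B$ has corank at least $2m$ modulo $p$ is at most $(C/m)^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $V$ vanished on $\eta n$ columns, then (G4) would give a nonzero kernel vector of $B$ with small support, contradicting (E1). Now (a) follows from (G1).

For (b), choose $m$ further uniform slots. Consider the event that they belong to $B$, their rows are distinct and can be removed without changing the kernel of $B$, and their columns give distinct functionals on this kernel. Condition on the deleted segment, the cut slots, and all edges other than these $m$. The probability of a walk depends only on the degrees, so the wiring still has weight $(\det M)^2$. The kernel is now known, and each of the $m$ rows determines the functional of its missing column. So the event holds for at most one wiring, and by Lemma~\ref{lem:wire}(a) it has probability at most $4^m/m!$.

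On the other hand, assume the event in (b) and choose the slots one at a time. Some nonzero left kernel vector vanishes on the earlier rows, and by (E2) its support has size of order $n$. The kernel vectors vanishing on the earlier columns form a space to which (a) applies with $\eta=1/\ell$. So with probability bounded from below, the next slot has its row in that support and its column outside the zero set of this space. Thus the event of the previous paragraph has conditional probability at least $C^{-m}$.
\end{proof}

\section{Estimating the entropy of the inverse}\label{sec:entropy}

In this section we fix a frame and a matrix $Z=Z_1Z_2$ over $\ZZ/q$, where $Z_1$ is $N\times r$ and $Z_2$ is $r\times N$. Let $\mathcal A$ be an event of conditional probability $e^{-O(\ell)}$ on which $M$ is good and $M+Z$ is invertible modulo $q$. All probabilities and entropies refer to the law $\QQ$ conditioned on the frame and $\mathcal A$. Let $R=(M+Z)^{-1}$. For slots $i$ and $j$, let $R_{ij}$ be the entry of $R$ indexed by the column of $i$ and the row of $j$. We write $1,2,\dots$ for a sequence of independent uniform slots.

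\subsection{A lower bound modulo a prime}

\begin{lemma}\label{lem:entropy}
For any parameter $K\gg r$, the array $(R_{ij})_{i,j\le K}$ modulo $p$ has entropy at least $K^2/\ell^{15}$.
\end{lemma}
\begin{proof}
We work over $\FF_p$. Let $k=K/(3\ell^6)$, $s=k^2$ and $\eta=\ell^{-3}$, and take $T$ from Lemma~\ref{lem:wire}(c) with $T_0=k\ell^6$. Independently, choose a walk $j_s,\rho_s,j_{s-1},\dots,\rho_1,j_0$, where the $\rho_t$ are rows, and a uniform set of $T-1$ slots, called the \emph{pool}. Let $M_t$ be obtained from $M$ by cutting the pool and deleting $\rho_{t'}$ and $j_{t'}$ for all $t'>t$.

Choose the columns of $k$ uniform slots as \emph{fixed outputs}, and the rows of $k$ further uniform slots as \emph{fixed inputs}. For $0\le a,b\le2k$, add $a$ random half-edges of the pool to the outputs and, independently, $b$ random slots of the pool to the inputs. Let $W_t$ be the subspace
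\[W_t=\Big\{(v|_{\text{outputs}},z)\ :\ M_tv=\sum_{i\text{ input}}z_ie_i\Big\},\]
where $e_i$ is the unit vector at the row of $i$.

\emph{Three rank conditions.} Outside a negligible event, the following hold for all $t$.
\begin{itemize}
\item[(W1)] No nonzero kernel vector of $M_t$ vanishes on the fixed outputs.
\item[(W2)] If we delete the column $j_t$ from $M_t$, no nonzero left kernel vector vanishes on the fixed inputs.
\item[(W3)] Let $V$ be the kernel of $M_t$ without the rows of the fixed inputs. The columns of any $\eta T$ slots of the pool span at least $k/2$ dimensions of $V^*$.
\end{itemize}
For (W1) and (W2), the kernels have dimension at most $r+1$ by Lemma~\ref{lem:rank}(b), and their nonzero vectors have linear support by Lemma~\ref{lem:clean}. So $k$ random coordinates detect all of them.

Assume that (W3) fails. With probability at least $(\eta/2)^{10k}$, a random set $Y$ of $10k$ slots of the pool lies in the offending set. Then a subspace of $V$ of dimension more than $k/2$ vanishes on the columns of $Y$. Restore the slots of $Y$. This gives a clean matrix which is independent of the choice of $Y$ and, without the fixed inputs, still annihilates this subspace. By Lemma~\ref{lem:rank}(b), its corank exceeds $k$ with probability at most $e^{O(\ell)}(C/k)^{k/2}$. Otherwise we start from a space of dimension at most $2k$, and at least $8k$ of the slots of $Y$ fail to lower its dimension. By Lemma~\ref{lem:rank}(a), this has probability at most $2^{10k}(2\eta^2\log n)^{8k}$. Both bounds are below $e^{-k}(\eta/2)^{10k}$, so (W3) holds.

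By (W1), every column of $M_t$ defines a linear functional on $W_t$. Adding an output to $W_t$ is the same as recording its functional. Let $\varphi_t(a,b)$ be the joint entropy of $W_t$ and the functional of $j_t$. It increases in $a$ and $b$. Let $\Phi_t$ be its average over $k\le a,b<2k$. We will show that for $1\le t<s$,
\begin{equation}\label{eq:rec}
\Phi_t\ge\Phi_{t-1}+1-\frac{\ell^2}{k^2}(\Phi_{t-1}+\Phi_t).
\end{equation}

\emph{Side edges behave like edges of the pool.} Consider the third slot of $\rho_t$, or the $i$th slot which points to $j_t$ and is not on the walk, if it exists. Given $M$, this \emph{side edge} is independent of the pool, and its law is at most $\Delta$ times uniform. So Lemma~\ref{lem:wire}(c) applies to the pool together with this edge, with exceptional probability $\eps=O(\Delta\ell/T)$. Let $\omega$ consist of the corresponding $\xi$, the walk, and the fixed outputs and inputs. It determines $M_{t-1}$, and given $\omega$, the wiring still has law $\QQ(\,\cdot\,|\xi)$.

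In the first case $\omega$ tells us the slot of the side edge, and its half-edge is unknown. Except with probability $O(\eps)$, the candidates of probability above $C/T$ have total probability at most $1/4$, and the true one is not among them. Then any $2k+1$ of the $T$ half-edges all belong to the pool with conditional probability at least $1/2$. The second case is the same with slots and half-edges interchanged. It follows that
\begin{equation}\label{eq:side}
\parbox{0.85\textwidth}{the joint law of $\omega$, the outputs, the inputs and the side edge is at most $C$ times the law in which the side edge is replaced by one more random output (in the first case) or input (in the second case) from the pool, plus a measure of mass $O(\eps)$.}
\end{equation}
We will apply Lemma~\ref{lem:dom} with $h=O(k\ell)$. Note that $\eps h=o(1)$.

\emph{Adding the row $\rho_t$.} Let $W=W_{t-1}$, let $x$ be the functional of $j_{t-1}$, and let $y$ be that of the third slot of $\rho_t$. The chain rule gives
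\begin{equation}\label{eq:row}
H(W,x+y)-H(W,x)=I_2-I_1,\qquad I_1=I(y;x|W),\quad I_2=I(y;x+y|W).
\end{equation}
Let $g(a)=H(x|W)$, and let $y'$ be the functional of one more output from the pool. By exchangeability, $H(y'|W)\le H(W)/a$ and $I(y';x|W)=g(a)-g(a+1)$. The walk leaves $\rho_t$ through either slot with the same probability, so $(W,x)$ and $(W,y)$ have the same law. By \eqref{eq:side} and Lemma~\ref{lem:dom},
\begin{equation}\label{eq:I1}
g(a)\le C+C\varphi_{t-1}(a,b)/k,\qquad I_1\le C+C\big(g(a)-g(a+1)\big).
\end{equation}

To bound $I_1+I_2$ from below, fix $W$ and let $\nu$ be the conditional law of $y$. By (W3) and \eqref{eq:side}, with probability $1-o(1)$ over $W$, every subspace of dimension below $k/2$ has $\nu$-measure at most $\ell^{-2}$. In that case a signed sum of $2m$ independent samples from $\nu$, where $m=k/(4\ell)$, has no atom larger than $(2/\ell)^{2m}$. Indeed, generate each sample by choosing one of $\ell$ independent candidates. Given the past, with probability at least $1-1/\ell$, each of these candidates is outside the span of all the earlier ones. At the indices where this happens, different choices give different sums.

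Now run the following chain. Start with $x_0$ distributed as $x$. Add a sample of $y$ conditioned on the current value of $x$, then subtract a sample of $y$ conditioned on the current value of $x+y$. Repeat this $m$ times to get $x_m$, which is again distributed as $x$. Given $x_0$, the $2m$ increments have average divergence $m(I_1+I_2)$ from independent samples of $\nu$, where $I_1$ and $I_2$ are computed for the fixed $W$. So the bound on the atoms gives
\[H(x)\ge H(x_m-x_0|x_0)\ge2m\log(\ell/2)-m(I_1+I_2).\]
Averaging over $W$, we get $I_1+I_2\ge\log\ell-4\ell g(a)/k$. The average of $g(a)-g(a+1)$ over $a$ is at most $g(k)/k$. So by \eqref{eq:row} and \eqref{eq:I1}, the average of $H(W,x+y)$ over $a$ and $b$ is at least
\begin{equation}\label{eq:gain}
\Phi_{t-1}+\log\ell-C-C\ell\Phi_{t-1}/k^2.
\end{equation}

\emph{Adding the column $j_t$.} Let $w=-(x+y)$, viewed also as a functional of $v$. Let $W^0=\ker w\le W$, and let $\mathcal V$ be the quotient of the ambient space of $W$ by $W^0$. By (W2), $w\ne0$ on $W$. Let $\alpha\in\mathcal V$ be the class of the elements with $w=1$. Also by (W2), for every row $\sigma$ of $M_{t-1}$ the system
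\[M_{t-1}v+e_\sigma=\sum z_ie_i,\qquad w(v)=0\]
has a solution. Let $\beta(\sigma)\in\mathcal V$ be its class. Let $\beta_1,\dots,\beta_d$ be the classes for the rows of the $d\le\Delta$ side edges at $j_t$, and let $\beta$ be their sum.

The pair $(W,x+y)$ carries the same information as $(W^0,\alpha)$. In $M_t$, the row $\rho_t$ forces the value at $j_t$ to be $w(v)$. So $W_t$ together with the functional of $j_t$ carries the same information as $(W^0,\alpha+\beta)$. Therefore,
\[\varphi_t(a,b)\ge H(W,x+y)-I(\alpha;\beta|W^0).\]
Adding an input in row $\sigma$ to $W^0$ is the same as recording $\beta(\sigma)$, and it does not change $\mathcal V$, $\alpha$ or the $\beta_i$. So with $g_i(b)=H(\alpha|W^0,d,\beta_1,\dots,\beta_{i-1})$, the chain rule, \eqref{eq:side} and Lemma~\ref{lem:dom} give
\[I(\alpha;\beta|W^0)\le C\Delta+C\sum_{i\le\Delta}\big(g_i(b)-g_i(b+1)\big).\]
The average of this over $b$ is at most $C\Delta+C\Delta H(\alpha|W^0)/k$, with the last entropy taken at $b=k$.

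We have $H(\alpha|W^0)\le H(\beta|W^0)+H(\alpha+\beta|W^0)$. As in \eqref{eq:I1}, the first term is at most $C\Delta(1+\varphi_t/k)$. The second term is the entropy of $W_t$ with the extra output $j_t$, given the subspace on which this output vanishes. By the symmetry of the walk at $\rho_{t+1}$ and by \eqref{eq:side}, up to constants we may replace $j_t$ by an output from the pool. So let $W'$ be $W_t$ with $a+1$ outputs from the pool, and let $y_1,\dots,y_{k/2}$ be the first few of them. Write $W'_i=\ker y_i$ and $W'_{<i}=\bigcap_{i'<i}W'_{i'}$. Then
\[H(W')\ge\sum_iH(W'_{<i}|W'_{<i+1})\ge\sum_iH(W'_{<i}|W'_i).\]
By (W3), with probability $1-O(\eta)$ the functional $y_i$ is outside the span of the earlier ones, and then $W'=W'_{<i}+W'_i$. By exchangeability, $H(W'|W'_1)\le2H(W')/k+O(\eta k\ell)$. Also $H(W')\le\varphi_t+O(k\ell)$. Altogether, the average of $I(\alpha;\beta|W^0)$ is at most $C\Delta+C\Delta^2\Phi_t/k^2$. Since $\Delta=o(\log\ell)$, this and \eqref{eq:gain} prove \eqref{eq:rec}.

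\emph{Conclusion.} Iterating \eqref{eq:rec} gives $\Phi_{s-1}\ge k^2/(3\ell^2)$. By the description above, $\varphi_{s-1}\le H(W_s)+O(k\ell)$. Define the analogue of $W_s$ for the uncut matrix $M$, using all the slots of the pool and the $2k$ fixed slots both as outputs and as inputs. These are at most $K$ slots, and this space determines $W_s$, given the positions of the chosen inputs and outputs. Replacing $M$ by $M+Z$ turns the space into the graph of a submatrix of $R$. The two spaces share a subspace of codimension at most $r$ in each, so their entropies differ by $O(rK\ell)$. The lemma follows.
\end{proof}

\subsection{Entries cannot be predicted}

For a given $k_0$, let $\mu_{ij}$ be the conditional law of $R_{ij}$ given the entries of $R$ among $1,\dots,k_0,i$ and the entries $R_{1j},\dots,R_{k_0j}$. Here $i$ and $j$ are further independent uniform slots. Let $h_{k_0}=\EE H(\mu_{ij})$. This is decreasing in $k_0$.

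\begin{lemma}\label{lem:pin}
For any parameter $K$ there is $k_0\in[K,2\ell K^4]$ with the following property. Let $I$ and $J$ consist of at most $K$ further uniform slots in total. Let $\mathcal L$ consist of the entries among $1,\dots,k_0$ and $I$, and the entries $R_{ij}$ with $i\le k_0$ and $j\in J$. Given $\mathcal L$, the average divergence of the law of $R_{IJ}$ from $\bigotimes\mu_{ij}$ is at most $1/K$.
\end{lemma}
\begin{proof}
Since $0\le h_{k_0}\le\ell$, we can choose $k_0$ with $h_{k_0}-h_{k_0+K}\le K^{-3}$. The divergence equals $|I||J|h_{k_0}-H(R_{IJ}|\mathcal L)$, and each entry has entropy at least $h_{k_0+K}$ given $\mathcal L$ and the other entries.
\end{proof}

\begin{lemma}\label{lem:mds}
Let $1/\eps$ and $m\gg r/\eps$ be parameters, and let $I$ and $J$ consist of $m$ uniform slots each. Outside a negligible event, every $\eps m\times\eps m$ submatrix of $R_{IJ}$ has rank at least $0.9\eps m$ modulo $p$.
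\end{lemma}
\begin{proof}
Deleting the rows of $J$ is clean. Fix $t=\eps m$ of these rows. The vectors $v$ with $Zv=0$ and $Mv$ supported on these rows form a space of dimension at least $t-r$, which is contained in the span of the corresponding columns of $R$. Require vanishing at $t$ given elements of $I$, one after the other. If the rank is below $0.9t$, then the dimension stays above $0.1t-r$, and at least $0.1t$ steps fail to lower it. By Lemma~\ref{lem:rank}(a) with $\eta=\eps^{30}/\ell$, this has probability at most $2^t\eps^{3t}$. There are at most $(e/\eps)^{2t}$ submatrices.
\end{proof}

We will use the following \emph{rewiring}. Take a size $m$ provided by Lemma~\ref{lem:wire}(c), choose $m$ uniform \emph{special} slots, and let $M'$ be a second sample from $\QQ$ given all the other edges. Then $M'$ has law $\QQ$ and is independent of the choice of the special slots. A given special slot keeps its half-edge with probability $O(\ell/m)$. Otherwise we say that it is \emph{moved}. With $E=M-M'$ and $R'=(M'+Z)^{-1}$, we have
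\begin{equation}\label{eq:res}
R=R'-RER'=R'-R'ER.
\end{equation}
The matrix $E$ is described by a permutation of the special slots. Given this permutation, the entries of $R'$ among any set of slots containing the special ones determine the entries of $R$ among the same set.

A \emph{labelling} assigns to each slot a label from a fixed set of size $e^\Lambda$, where $\Lambda$ is a parameter. A \emph{table} is a function which, given the labels of $i$ and $j$, either declines or guesses the value of $R_{ij}$ modulo $p$. We say that $M$ is \emph{$(\beta,\beta',\delta)$-predictable} by a table if for some labelling, the table guesses wrongly for at most a $\delta$ fraction of all pairs $(i,j)$, and for at least a $\beta$ fraction of all $j$ it makes a guess for at least a $\beta'$ fraction of all $i$.

\begin{lemma}\label{lem:spread}
Let $1/\eps$ be a parameter with $\eps\le\min(\beta,\beta')/10$, and let $\delta=\eps^4/\ell^2$. Assume that every $M\in\mathcal A$ is $(\beta,\beta',\delta)$-predictable by one table. Then there is a table, with a larger $\Lambda$, by which $M$ is $(\beta-4\eps,1-2\eps,4\eps)$-predictable with probability at least $1/2$. The same holds with the roles of $i$ and $j$ interchanged.
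\end{lemma}
\begin{proof}
Rewire with $m\gg\Lambda r/\eps$. Let $I$ consist of $m$ uniform slots, and $J$ of $m^2$. Apply Lemma~\ref{lem:pin} to $R'$, with $I$ and the special slots on one side and $J$ on the other. Condition on $\mathcal L$ and on $R'_{IJ}$. At a cost of $o(1)$ in total variation, we may assume that the entries $R'_{ej}$, with $e$ special and $j\in J$, are independent with laws $\mu_{ej}$. Call a pair $(i,j)$ \emph{undecided} if $\mu_{ij}$ has no atom larger than $1-\eps$ modulo $p$.

With probability $1-o(1)$, all but $\eps m/2$ special slots are moved, and the submatrix of $R$ between $I$ and the special slots satisfies Lemma~\ref{lem:mds}. Also, by Hoeffding's inequality, at least $(\beta-2\eps)m^2$ elements $j\in J$ receive at least $\eps m$ guesses from $I$ in the labelling of $M$, of which at most $2\delta m/\eps$ are wrong.

Fix the permutation and the labels of $I$. For one $j$, fix also its label and the positions and values of the errors. There are at most $\exp(\Lambda+\eps^2m/100)$ choices for these. By \eqref{eq:res}, each guess now prescribes the value of $(RER')_{ij}$, which is a known linear function of the vector $(R'_{ej})_e$. Assume that $\eps m$ of the pairs $(e,j)$ are undecided, and choose $\eps m/2$ moved ones. The corresponding columns of $E$ have rank at least $\eps m/4$ and involve at most $\eps m$ rows. So by Lemma~\ref{lem:mds}, the linear system has rank at least $0.15\eps m$ on these coordinates, and it holds with probability at most $(1-\eps)^{0.15\eps m}$. Summing over the choices for $j$ gives at most $\exp(-\eps^2m/10)$.

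The elements of $J$ are independent. So the probability that this happens for $\eps m^2$ of them, for some permutation and some labels of $I$, is at most $m!\,e^{\Lambda m}2^{m^2}\exp(-\eps^3m^3/10)=o(1)$. Therefore, at least $(\beta-3\eps)m^2$ elements of $J$ form undecided pairs with fewer than $\eps m$ special slots. By Hoeffding's inequality, with probability $1-o(1)$, at least a $\beta-4\eps$ fraction of all $j$ form undecided pairs with at most a $2\eps$ fraction of all $i$.

Label each slot of $M'$ by the entries that define the laws $\mu_{ij}$. Let the new table guess the most likely value, unless the pair is undecided. The expected fraction of wrong guesses is at most $\eps$, and Markov's inequality completes the proof. For the last statement, use the second identity in \eqref{eq:res} and the transposed form of Lemma~\ref{lem:pin}.
\end{proof}

\begin{lemma}\label{lem:unpred}
Let $1/\eta$ be a parameter, and let $\eta'=(\eta/\ell)^C$ for a large absolute constant $C$. Take any random labelling, which may depend on $M$, and then two independent uniform slots $i$ and $j$. With probability at least $1-\eta$, the law of $R_{ij}$ given the two labels has no atom larger than $1-\eta'$ modulo any $p\mid q$.
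\end{lemma}
It is important that $\eta'$ does not depend on $\Lambda$.
\begin{proof}
Otherwise, for some $p$ there is such an atom with probability at least $\beta=\eta/\ell$. Let the table guess this atom when it exists. Then with probability at least $\beta/4$, the matrix $M$ is $(\beta/4,\beta/4,4\eta'/\beta)$-predictable. Let $\eps_2=\beta/\ell^{20}$ and $\eps_1=\eps_2^4/(4\ell^2)$. We may assume that $4\eta'/\beta\le\eps_1^4/\ell^2$.

Shrink $\mathcal A$ to this event and apply Lemma~\ref{lem:spread} with $\eps_1$. After shrinking $\mathcal A$ again, every $M$ is $(\beta/8,1-2\eps_1,4\eps_1)$-predictable. So all but a $4\eps_1$ fraction of the $i$ receive guesses for at least a $\beta/16$ fraction of the $j$. Apply the transposed form of Lemma~\ref{lem:spread} with $\eps_2$, and shrink $\mathcal A$ once more. Its probability is still $e^{-O(\ell)}$, and now one table gives the correct value for all but an $11\eps_2$ fraction of the pairs. If its labels have entropy at most $\Lambda'$, then by Fano's inequality the array in Lemma~\ref{lem:entropy} has entropy at most $K\Lambda'+K\ell+O(K^2\eps_2\ell)$. For $K\gg\Lambda'$, this is a contradiction.
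\end{proof}

\subsection{Uniformity}

\begin{lemma}\label{lem:uniform}
Let $K$ be any parameter, and let $I$ and $J$ consist of $K$ independent uniform slots each. Then $H(R_{IJ})\ge K^2\log q-1$.
\end{lemma}
\begin{proof}
It is enough to find $k_0\ge2K$ with $h_{k_0}\ge\log q-K^{-2}$. Let $\eta_0=(K\ell)^{-2}$, and take $\eta_0'$ from Lemma~\ref{lem:unpred}. Let $\eta=\eta_0\eta_0'/\ell^3$, and take $\eta'$ from the same lemma. Rewire with $m\ge\ell^2/\eta$. Let $I$ now consist of $k\gg m/\eta'$ uniform slots, and let $j$ be one more. Apply Lemma~\ref{lem:pin} to $R$, with $I$ on one side, and $j$ and the special slots on the other. Write $h=h_{k_0}$ and $I^+=I\cup\{1,\dots,k_0\}$.

By \eqref{eq:res}, for $i\in I^+$ we have
\[R_{ij}=R'_{ij}-\sum_{e\text{ special}}R_{ie}\tau_e,\]
where $\tau_e$ is the difference of the entries of $R'$ at the row of $j$ and the two columns to which $e$ points in $M$ and $M'$. Let $\mathcal W$ consist of the permutation, the entries of $R$ among $I^+$, and the entries $R_{ie}$ and $R'_{ij}$ with $i\in I^+$ and $e$ special. Let $\tilde\tau$ be a second sample of $\tau$ given $\mathcal W$, and let $\theta=\tau-\tilde\tau$. Then
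\[\tilde R_{ij}=R_{ij}+\sum_eR_{ie}\theta_e\qquad(i\in I^+)\]
has the same joint law with $\mathcal W$ as $(R_{ij})_{i\in I^+}$.

\emph{Approximate invariance.} Fix $i\in I$, and let $Y=(R_{ie})_e$. Since $H(\theta)\le m\ell$, conditioning on $\theta$ raises the divergence in Lemma~\ref{lem:pin} by at most $m\ell$. Divergence from a product measure is superadditive, and the elements of $I$ are exchangeable. So given $(\mathcal L,\theta)$, the average divergence of the law of $(R_{ij},Y)$ from $\mu_{ij}\otimes\bigotimes_e\mu_{ie}$ is at most $\eps=2m\ell/k$. In particular,
\[H(\tilde R_{ij}|Y,\mathcal L,\theta)=H(R_{ij}|Y,\mathcal L,\theta)\ge h-\eps.\]
The entries $\tilde R_{1j},\dots,\tilde R_{k_0j}$ are functions of $(\mathcal L,\theta)$, so $H(\tilde R_{ij}|\mathcal L,\theta)\le h$. Thus $I(\tilde R_{ij};Y|\mathcal L,\theta)\le\eps$.

Fix a special slot $e$, and let $Y_e,Y_e'$ be independent samples of $\mu_{ie}$. For $t\in\ZZ/q$, define
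\[\mathcal N(t)=\EE_{Y_e,Y_e'}\,\dtv\big(\mu_{ij},\ \mu_{ij}+t(Y_e-Y_e')\big).\]
This is a subadditive function of $t$, determined by $\mathcal L$. By Pinsker's inequality, the two bounds above show that the translate $\mu_{ij}+\sum_{e'}\theta_{e'}Y_{e'}$, with independent $Y_{e'}\sim\mu_{ie'}$, is on average within $O(\sqrt\eps)$ of a measure depending only on $(\mathcal L,\theta)$. Resampling the coordinate $e$ gives $\EE\mathcal N(\theta_e)=O(\sqrt\eps)$.

\emph{Finding a unit.} Apply Lemma~\ref{lem:unpred} to the entry $R'_{ej}$. Label $e$ by the permutation and the entries of $R'$ among $I^+$ and the special slots. Label $j$ by the entries $R'_{i'j}$, where $i'$ runs over $I^+$ and the other special slots. These labels determine $\mathcal W$, and if $e$ is moved, they determine $\tau_e+R'_{ej}$. So with probability $1-O(\eta)$, the law of $\tilde\tau_e$ given $\mathcal W$ has no atom larger than $1-\eta'/2$ modulo any $p\mid q$. By Markov's inequality, with probability $1-O(\eta)$ there are therefore elements $t_p\not\equiv0\bmod p$ with $\mathcal N(t_p)\le k^{-1/4}$, one for each $p\mid q$.

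By a theorem of Iwaniec \cite{Iwaniec}, if one residue class is forbidden modulo each of $\omega$ primes, then some nonnegative integer of size $O(\omega^2\log^2(2\omega))$ avoids all of them. Adding multiples of the $t_p$ one at a time, we obtain a unit $t=\sum_pc_pt_p$ with $0\le c_p\le\ell^3$. Thus $\mathcal N(t)\le\ell^4k^{-1/4}$.

Let $X$ be an independent sample of $\mu_{ij}$. By the continuity of entropy,
\[H(Y_e-Y_e')\le H\big(X+t(Y_e-Y_e')\big)\le H(\mu_{ij})+O(\ell^5k^{-1/4}).\]
Both $H(\mu_{ij})$ and $H(\mu_{ie})$ have expectation $h$. So the nonnegative quantity $H(Y_e-Y_e')-H(Y_e)$ has expectation $O(\eta\ell)$, and it is at most $\eta_0'/\ell$ with probability at least $1-\eta_0$. By Lemma~\ref{lem:GMT} and Lemma~\ref{lem:unpred}, we get $H(\mu_{ie})\ge\log q-\eta_0$ with probability at least $1-2\eta_0$. Hence $h\ge\log q-3\eta_0\ell$.
\end{proof}

\section{Asymptotic estimates -- The proof of Theorem~\ref{thm2}}

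Let $q=q_0d$. Over $\ZZ/p^k$, a uniform vector of length $s$ is divisible by $p$ with probability $p^{-s}$. Expanding along the first column shows that the law of the determinant of a uniform $s\times s$ matrix is within $O(p^{-s})$ of its limit, that it is invariant under multiplication by units, and that $\lambda(a,d)\ge d^{-2}\ge e^{-\ell}$. In particular, we may replace $\det A_n$ by $\det M$.

\subsection{Resampling a few rows}

Join two rows if they share a column of degree $2$, and call the components \emph{clusters}. A cluster which is a tree with $t$ rows has $t+2$ \emph{outer} slots, pointing to columns of degree at least $3$.

Let $D=36$ and $m\gg r$. Choose uniform rows $\rho_1,\dots,\rho_m$ of $M$, called \emph{roots}, and three distinct uniform outer slots in the cluster of each. For each chosen slot, make a list of $D$ columns. Put its present column at a uniform position, and fill the other positions with independent uniform core columns, called \emph{decoys}. Let $\zeta$ consist of the deleted part of $A_n$, the roots, the chosen slots, the lists, and the matrix $M$ with the chosen slots cut.

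We call $\zeta$ \emph{valid} if, in the cut matrix, all degrees are at least $2$, the clusters of the roots are distinct trees, and the listed columns are distinct and not adjacent to these clusters. For $x\in\Omega=([D]^3)^m$, let $M_x$ be obtained by pointing each chosen slot to the entry of its list given by $x$. A valid $\zeta$ has the same probability of being produced from each $M_x$. So given a valid $\zeta$, the law of $x$ is proportional to $(\det M_x)^2$.

We call $\zeta$ \emph{safe} if it is valid and every $M_x$ is good.

\begin{lemma}\label{lem:safe}
If $M$ is good, then $\zeta$ is valid outside a negligible event. If $M$ is $\kappa_0$-good, then $\zeta$ is safe outside a negligible event.
\end{lemma}
\begin{proof}
By (G3), we may assume that the roots and the decoys are far from each other, have small tree neighbourhoods, and carry thick slots. Then the cluster of each root is a tree within distance $2L$ of it. A slot of such a cluster is chosen for a given root with probability at most $3/N$, so we may assume the same about the chosen slots. Then $\zeta$ is valid, and every $M_x$ is a clean modification of $M$. So $M_x$ satisfies (G2) by Lemma~\ref{lem:clean}, and (G1) and (G4) are clear. The walk comes within distance $10L+1$ of a chosen slot or a decoy with probability at most $n^{-1/2}$, which gives (G3).
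\end{proof}

Call $\zeta$ \emph{perfect} if it is valid and
\[\big|\PP(\mathcal E_n,\ \det M\equiv a\bmod d\,|\,\zeta)-\lambda(a,d)\PP(\mathcal E_n|\zeta)\big|\le e^{-2\ell}.\]

\begin{lemma}\label{lem:perfect}
The probability that $M$ is good and $\PP(\zeta\text{ is not perfect}\,|\,M)>\ell^{-3}$ is at most $e^{-2\ell}$.
\end{lemma}
\begin{proof}
Assume not. By Lemma~\ref{lem:rank}(b), we may discard the matrices with corank at least $r$ modulo some $p\mid q$. For any other $M$ and uniform $Z_1,Z_2$, the matrix $M+Z_1Z_2$ has on average at most $1+1/p$ nonzero kernel vectors modulo $p$. So it is invertible modulo $p$ with probability at least $0.7$, and modulo $q$ with probability at least $e^{-\ell}$. By averaging, we find a frame, a matrix $Z$ and an event $\mathcal A$ as in Section~\ref{sec:entropy}, consisting of matrices with the property in the lemma. We will show that under $\QQ$, $\zeta$ is perfect with probability $1-o(\ell^{-3})$, which is a contradiction.

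\emph{Reduction to a small matrix.} Adding a vector to a row of a tree cluster is the same, up to column operations, as adding plus or minus this vector to its root. So we can replace $M_x$ by $M+PW_x$. Here the columns of $P$ are the unit vectors of the roots. The row $t$ of $W_x$ is a signed sum, over the three slots chosen for $\rho_t$, of the unit vector of the new column minus that of the present one. It follows that $\det M_x$ is a linear combination of products $\prod_tf_t(x_t)$, where each $f_t$ is a sum of three functions of one coordinate. Let $\Pi$ be the orthogonal projection onto the span of these products in $L^2(\Omega)$, taken with the uniform measure.

Modulo $q$, the matrix $M_x$ has the same cokernel as
\[\mathcal M_x=I_{m+r}+\begin{pmatrix}W_x\\-Z_2\end{pmatrix}R\begin{pmatrix}P&Z_1\end{pmatrix},\]
and $\det M_x=\det(M+Z)\det\mathcal M_x$. We claim that up to an error $\ell^{-4}$ in total variation, the entries of $R$ between the decoys and the roots are uniform and independent of all the other data in these formulas.

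Indeed, apply Lemma~\ref{lem:uniform} with $K\gg m$. Use the rows of $J$ as roots, split into groups of size $m$. Keep the column of each element of $I$ with probability $2$ divided by its degree. The columns kept are uniform, and outside a negligible event there are at least $K/2$ of them. Split them into groups of $3m(D-1)$ decoys. The other data for all pairs of groups, including the record of which columns were kept, has total entropy $O(Km\ell)$. There are $\Omega(K^2/m^2)$ disjoint blocks. So given its other data, a typical block has divergence $O(m^3\ell/K)$ from uniform. This proves the claim, and from now on we treat these entries as exactly uniform.

\emph{Degenerate outcomes.} Call $x$ \emph{degenerate} if, modulo some $p\mid d$, the matrix $M$ has a nonzero kernel vector $v$ with $W_xv=0$, or a nonzero left kernel vector $y$ with $y^TPW_x=0$. This depends only on the other data. For fixed $v$ or $y$, the condition defines a product set $\prod_t\mathcal S_t\subset\Omega$, and $\|\Pi1_{\prod\mathcal S_t}\Pi\|$ is the product of the corresponding norms on $[D]^3$. Such a factor is at most $1-1/C$ if no nonzero sum of three functions of one coordinate is supported on $\mathcal S_t$.

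If $y$ is nonzero at $\rho_t$, then $\mathcal S_t$ is a single point, and this condition holds. By (E2), $y$ is nonzero at $\rho_t$ with probability bounded from below.

The condition also holds if $v$ is non-constant on each of the three lists of $\rho_t$. Indeed, any point of $[D]^3$ then lies in a $2\times2\times2$ subcube along whose edges the row $t$ of $W_xv$ changes. The set $\mathcal S_t$ contains no two adjacent vertices of this cube. It does not contain a parity class either, because $p$ is odd. So it misses at least five vertices, and an affine function vanishing on five vertices of a cube is zero. Now $v$ differs from any given value on $\Omega(n/\Delta)$ columns. For the value $0$ this is (E1). For any other value it holds because $p\ne3$, so every row meets such a column. Hence $v$ is non-constant on all three lists with probability $\Omega(\Delta^{-3})$.

There are at most $2\ell e^{r\ell}$ vectors $v$ and $y$ to consider. By the Chernoff bound and the choice of $m$, outside a negligible event, the degenerate outcomes have total conditional probability at most $e^{-3\ell}$ given $\zeta$.

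\emph{The second moment.} Let $F(x)$ be zero if $x$ is degenerate or $\mathcal E_n$ fails for $M_x$. Otherwise let $F(x)=1(\det M_x\equiv a\bmod d)-\lambda(a,d)$. We claim that if $x$ and $x'$ differ at $k$ of the $m$ roots, then
\begin{equation}\label{eq:cov}
|\EE F(x)F(x')|\le C\ell\,10^{6r-3k}.
\end{equation}
By symmetry, we may assume that for a set $A$ of at least $k/2$ indices $t$, the outcome $x_t$ uses a decoy which $x'_t$ does not use. Condition on everything except the entries modulo $d$ of one such decoy for each $t\in A$. This fixes $F(x')$, the degeneracy of $x$, and whether $\mathcal E_n$ holds for $M_x$. The block of $\mathcal M_x$ in the rows of $A$ and the first $m$ columns is now uniform modulo $d$.

Let $x$ be non-degenerate, and let $p\mid d$. The last $r$ columns of $\mathcal M_x$ are independent modulo $p$, since a relation $c'$ would give the vector $v=RZ_1c'$ in the definition of degeneracy. Similarly, the last $r$ rows and the rows in which no decoy is used are independent, since a relation with coefficients $c'$ on the last $r$ rows would give $y^T=c'^TZ_2R$. So by a first moment bound, all the rows outside $A$ are independent modulo $p$, except with probability $p^{r-|A|}$.

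Assume that they are, and work modulo the power of $p$ in $d$. Restrict the rows of $A$ to the kernel of the other rows. In a suitable basis of this kernel, all but $r'\le r$ of the $|A|$ columns are uniform, and the remaining $r'$ columns are independent modulo $p$ and independent of the uniform ones. So $\det\mathcal M_x$ is distributed as a unit times the determinant of a uniform matrix of size $|A|-r'$. The different primes are independent, and $p\ge10^6$. This proves \eqref{eq:cov}.

The kernel of $\Pi$ is $\prod_t\big(D\cdot\#\{\text{coordinates where $x_t$ and $x_t'$ agree}\}-2\big)$. The square of each factor has mean $3D-2$, and the diagonal $x_t=x'_t$ contributes at most $9/D$ to this mean. So by \eqref{eq:cov}, the Hilbert-Schmidt norm satisfies
\[\EE\|\Pi F\Pi\|_{\mathrm{HS}}^2\le C\ell\,10^{6r}\Big(\frac9D+\frac{3D}{10^3}\Big)^m\le C\ell\,10^{6r}2^{-m}.\]
Thus $\|\Pi F\Pi\|\le e^{-3\ell}$ outside a negligible event. The density of $x$ given $\zeta$ is the square of a unit vector in the range of $\Pi$. So $|\EE(F(x)|\zeta)|\le e^{-3\ell}$, however this vector depends on $F$. Together with the bound on the degenerate outcomes, this shows that $\zeta$ is perfect.
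\end{proof}

\subsection{Completing the proof}

Let $\mathcal D$ be the event that $\det M\equiv a\bmod d$, and write $\lambda=\lambda(a,d)$. We split according to whether $\zeta$ is perfect. Lemma~\ref{lem:perfect} gives
\[\PP(\mathcal G_n\cap\mathcal E_n\cap\mathcal D)\le\lambda\PP(\mathcal E_n)+2e^{-2\ell}+\ell^{-3}\,\PP(\mathcal G_n\cap\mathcal E_n\cap\mathcal D).\]
In the other direction, if $\zeta$ is safe, then $M$ is good. By Lemmas~\ref{lem:good}, \ref{lem:safe} and~\ref{lem:perfect}, $\zeta$ is safe and perfect with probability $1-O(\ell^{-3})$. So
\[\PP(\mathcal G_n\cap\mathcal E_n\cap\mathcal D)\ge\lambda\big(\PP(\mathcal E_n)-O(\ell^{-3})\big)-e^{-2\ell}.\]
Since $\lambda\ge e^{-\ell}$ and $\ell^{-3}=n^{-9c}$, Theorem~\ref{thm2} follows.\qed

\section{The proof of Theorem~\ref{thm1}}

Write $\lambda(d)=\lambda(0,d)$. This function is multiplicative, $\lambda(p)=\PP(G_p\ne0)=1/p+O(p^{-2})$, and $\lambda(p^2)=\PP(|G_p|\ge p^2)=O(p^{-2})$.

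Fix $P\ge10^6$, and let $\mathcal P$ be the set of primes in $(P,\exp(n^c)]$. Fix a finite abelian group $G$ whose order has all its prime factors in $[5,P]$. Let $q_0$ be the exponent of $G$ times the product of the primes in $[5,P]$. Then $\mathcal E_n$ is the event that $\bigoplus_{5\le p\le P}\Gamma_{n,p}\simeq G$. By \cite[Theorem 1]{Mes}, its probability converges to that of $\bigoplus_{5\le p\le P}G_p\simeq G$.

Let $D_n$ be the product of the primes in $\mathcal P$ which divide $\det A_n$. Let $D'_n$ be the product of the primes in $\mathcal P$ with $G_p\ne0$. Let $b\le\exp(n^{2c}/2)$ be a product of distinct primes from $\mathcal P$. Apply the Bonferroni inequalities, truncated after $w=\lfloor n^{c/2}\rfloor$ primes. All the moduli that occur are at most $\exp(n^{2c})$, so Theorem~\ref{thm2} gives
\[\PP(\mathcal G_n\cap\mathcal E_n\cap\{D_n=b\})=\PP(\mathcal E_n)\PP(D_n'=b)+\lambda(b)\cdot O\Bigg(n^{-9c}\prod_{p\in\mathcal P}(1+\lambda(p))+\frac{(\sum_{p\in\mathcal P}\lambda(p))^w}{w!}\Bigg).\]
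By Mertens' estimates, $\sum_{\mathcal P}\lambda(p)=O(\log n)$ and $\sum_b\lambda(b)\le\prod_{\mathcal P}(1+\lambda(p))=O(n^c)$. So the errors add up to $O(n^{-7c})$. Also $\EE\log D'_n=O(n^c)$, so $D_n'\le\exp(n^{2c}/2)$ with high probability. Summing over $G$ in a large finite set, we see that the total variation distance between
\[\Big(\bigoplus_{5\le p\le P}\Gamma_{n,p},\ D_n\Big)\quad\text{and}\quad\Big(\bigoplus_{5\le p\le P}G_p,\ D_n'\Big)\]
tends to $0$.

These pairs determine the groups in Theorem~\ref{thm1}, unless the order of the group is divisible by $p^2$ for some $p\in\mathcal P$. By Theorem~\ref{thm2} with $q_0=1$, this has probability at most $o(1)+2\sum_{p>P}\lambda(p^2)=o(1)+O(1/P)$ for $\cok(A_n)$, and the same bound holds for the limit. Letting $P\to\infty$ proves Theorem~\ref{thm1}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The sum of $\lambda(p)$ over $\exp(n^{c/2})<p\le\exp(n^c)$ tends to infinity, and the sum over $p\le\exp(n^c)$ is $c\log n+O(1)$. So the first two statements follow from Theorem~\ref{thm1} and the central limit theorem for independent indicators. For the last one, apply Theorem~\ref{thm2} with a prime $d\ge\frac12\exp(n^{2c})$, for which $\lambda(a,d)=O(1/d)$ for all $a$.
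\end{proof}

\end{document}
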